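\documentclass[a4paper,10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}

\title{Small Disconnecting Sets in Association Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\scrA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[equation]{Example}

\begin{document}

\begin{abstract}
Consider a connected graph of valency $k$ which is a union of classes of a commutative association scheme, and a set $S$ of vertices whose removal splits the graph into two parts. We show that the smaller part has $O(|S|^2/k)$ vertices, unless the graph is a thickened polygon with cross-section at most $|S|/2$. The bound is best possible up to an absolute constant. This solves the small separation problem of DeVos and Mohar for commutative association schemes.
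\end{abstract}

\maketitle

\section{Introduction}

A \emph{separation} of a connected graph is a partition $(Y,S,Z)$ of its vertices such that $Y$ and $Z$ are non-empty and no edge joins $Y$ to $Z$. The set $S$ is called a \emph{disconnecting set}. The model for results on such sets in association schemes is the following.

\begin{thm}[Brouwer and Mesner \cite{BM}]
A disconnecting set of a connected strongly regular graph of valency $k$ has at least $k$ vertices. Equality holds only for the neighbourhood of a vertex.
\end{thm}

Brouwer and Koolen \cite{BK} extended this to distance-regular graphs of valency at least $3$. For an arbitrary connected class of a symmetric scheme, Godsil \cite{Godsil} conjectured that the edge connectivity equals $k$, and Brouwer \cite{Brouwer} conjectured the same for the vertex connectivity. Kodalen and Martin \cite{KM} studied disconnecting sets which are not localized around a vertex, and showed that only polygons can be disconnected by two vertices. Both conjectures were proved recently \cite{SYX,BC}.

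The bound $|S|\ge k$ is tight because $Y$ may be a single vertex. It leaves open the \emph{small separation problem}: given $|S|$, how large can both $Y$ and $Z$ be? Polygons show that there is no bound in general, so one has to find the right bound together with all its exceptions.

This problem goes back to DeVos and Mohar \cite{DM}, who considered vertex-transitive graphs. If $Y\cup S$ is connected and the diameter is large compared with $|S|^2$, then they show that the smaller side $Y$ has $O(|S|^3)$ vertices or the graph resembles a polygon. They expected a quadratic bound to be the truth. Such a bound was proved for infinite Cayley graphs in \cite{Gia}, and slowly growing vertex-transitive graphs are by now well understood through the theory of approximate groups \cite{BT,TT}. All these arguments need automorphisms, while a scheme may have none. For schemes, the general estimates known to us besides $|S|\ge k$ depend on an eigenvalue \cite{Haemers} or on the diameter \cite{BS,PS}.

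We solve the problem for commutative schemes. A \emph{graph of a scheme} is an undirected graph whose edge set is a union of classes. As the symmetrization of a commutative scheme is again a scheme, it suffices to consider symmetric schemes.

\begin{defi}
A graph of a scheme is an \emph{$(f,t)$-ring} if its vertices can be partitioned into blocks $X_j$ of size $f$, where $j\in\bbZ/N\bbZ$ and $N>10t$, such that
\begin{enumerate}
\item the cyclic distance between the blocks of $x$ and $y$ depends only on the class containing $(x,y)$,
\item this distance is at most $t$ if $x$ and $y$ are adjacent.
\end{enumerate}
\end{defi}

An $(f,t)$-ring can be cut into two arcs by deleting $2ft$ vertices, however large it is. Our result says that there are no other exceptions.

\begin{thm}\label{thm_main}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a connected graph of valency $k$ of a symmetric association scheme, and let $(Y,S,Z)$ be a separation with $|Y|\le|Z|$. Then at least one of the following holds:
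\begin{enumerate}[(a)]
\item We have $|Y|\le C|S|^2/k$.
\item The graph $\Gamma$ is an $(f,t)$-ring with $2ft\le|S|$. The blocks which meet both $Y$ and $Z$ contain at most $700|S|^2/k$ vertices in total.
\end{enumerate}
\end{thm}

The dependence on both $|S|$ and $k$ in (a) is optimal, even for primitive schemes (Example \ref{ex_torus}). We also obtain optimal bounds on the diameter and the tree-width of graphs of primitive schemes (Corollary \ref{cor_prim}).

Our strategy is taken from Ihringer's work \cite{Ihringer} on cross-intersecting sets in polar spaces. There a pair of sets without edges between them is bounded by applying Hoffman's bound to a suitably weighted matrix of the scheme, and the eigenspace responsible for the bound is then translated into geometry. Here Hoffman's bound controls the growth of large balls, and the responsible eigenspace controls the smaller ones. If it has dimension at least $3$, then balls grow quadratically. If it has dimension $2$, then it provides the ring.

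We point out two limitations. The constant $C$ is effective, but we do not determine its best value. Furthermore, the proof uses commutativity, so non-commutative schemes are not covered.

\section{Association Schemes \& Spherical Representations}\label{sec_schemes}

The standard facts in this section can be found in \cite[Ch.~2, 3]{BCN}. We write $a\ll b$ or $b\gg a$ if $a\le cb$ for an absolute constant $c>0$. For symmetric matrices we put $\langle M,M'\rangle=\tr(MM')$ and use the corresponding norm.

\begin{defi}
A \emph{symmetric association scheme} on a set $X$ of size $n$ is a partition of $X\times X$ into symmetric relations $R_0,\ldots,R_d$ such that $R_0$ is the identity and, for $(x,y)\in R_h$, the number $p_{ij}^h$ of elements $z$ with $(x,z)\in R_i$ and $(z,y)\in R_j$ depends only on $h,i,j$.
\end{defi}

Put $R_i(x)=\{y:(x,y)\in R_i\}$. Let $A_i$ be the adjacency matrix of $R_i$, let $k_i$ be its valency, and put $P_i=A_i/k_i$. The span $\scrA$ of the $A_i$ is a commutative algebra which is also closed under the entrywise product $\circ$. From $p_{ij}^h=p_{ji}^h$ we obtain the \emph{parallelogram rule}: if $(x,y)\in R_i$ and $(y,z)\in R_j$, then there is a $y'$ with $(x,y')\in R_j$ and $(y',z)\in R_i$.

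Throughout, $\Gamma$ is a connected graph of the scheme with valency $k\ge1$ and distance function $\partial$. The sets $R_i(x)$ form an equitable partition of $\Gamma$ whose parameters do not depend on $x$. Hence, for real $r\ge0$, the ball $B_r(x)=\{y:\partial(x,y)\le r\}$ is a union of sets $R_i(x)$, and its size $\beta(r)$ does not depend on $x$.

An \emph{eigenspace} of the scheme is the image $V$ of a primitive idempotent $E$ of $\scrA$. Let $m=\dim V$, and let $U$ be an $n\times m$ matrix with column space $V$ and $U^TU=\frac nm I$. Then $UU^T=\frac nm E$. So the rows of $U$, written as column vectors $u_x\in\bbR^m$, are unit vectors, and $\langle u_x,u_y\rangle$ depends only on the relation containing $(x,y)$. They form the \emph{spherical representation} of $V$. If $W\in\scrA$ is stochastic and has eigenvalue $\lambda$ on $V$, then
\begin{align}\label{eq_rep}
\sum_y W_{xy}u_y=\lambda u_x \qquad\text{and}\qquad \sum_y W_{xy}\|u_y-u_x\|^2=2-2\lambda.
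\end{align}

\section{Two Algebraic Bounds}

We write $\chi_Y$ for the characteristic vector of $Y$ and $\one$ for the all-ones vector. The first bound is the version of Hoffman's bound for two sets, see \cite{Haemers,EFP,Ihringer}.

\begin{lemma}\label{lem_hoffman}
Let $W\in\scrA$ satisfy $W\one=\lambda_0\one$ with $\lambda_0>0$, and let all its eigenvalues on $\one^\perp$ lie in $[-1,1]$. If $F,G\subseteq X$ are non-empty and $\chi_F^TW\chi_G\le0$, then
\[
\lambda_0^2\,|F|\,|G|\le(n-|F|)(n-|G|).
\]
\end{lemma}
\begin{proof}
Split both characteristic vectors into a multiple of $\one$ and a vector in $\one^\perp$. The Cauchy--Schwarz inequality gives
\[
0\ge n\,\chi_F^TW\chi_G\ge\lambda_0|F||G|-\sqrt{|F|(n-|F|)\,|G|(n-|G|)}.\qedhere
\]
\end{proof}

The second bound is the averaging over paths of Babai and Szegedy \cite{BS} and of Coulhon and Saloff-Coste \cite{CSC}. Pyber and Skresanov \cite{PS} used such averaging in coherent configurations.

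\begin{lemma}\label{lem_paths}
Let $(Y,S,Z)$ be a separation and $Y_0\subseteq Y$. Let $x_0,\ldots,x_r$ be a walk in $\Gamma$ with $(x_0,x_j)\in R_{i_j}$. Suppose that $S_0$ contains $S\cap R_{i_j}(y)$ for all $j$ and all $y\in Y_0$. Then
\[
\chi_{Y_0}^TP_{i_r}\chi_Z\le r|S_0|.
\]
\end{lemma}
\begin{proof}
Start at $y\in Y_0$ and move in step $j$ to a uniformly random neighbour in $R_{i_j}(y)$. As the partition is equitable, this is possible, and the position after step $j$ is uniform on $R_{i_j}(y)$. If the walk ends in $Z$, then it visits $S_0$. Summing over $y$ yields
$\chi_{Y_0}^TP_{i_r}\chi_Z\le\sum_{j=1}^r\chi_{Y_0}^TP_{i_j}\chi_{S_0}\le r|S_0|$.
\end{proof}

\begin{cor}\label{cor_slow}
Let $(Y,S,Z)$ be a separation with $8|S|\le|Y|\le|Z|$, and put $r=|Y|/(8|S|)$. Then $\beta(r)\le\frac97|Y|<\frac23n$.
\end{cor}
\begin{proof}
Let $W$ be the sum of all $A_i$ with $R_i(x)\subseteq B_r(x)$. By Lemma \ref{lem_paths},
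\[
\beta(r)|Y|=\chi_Y^TW\chi_Z+\chi_Y^TW\chi_{Y\cup S}\le\tfrac18\beta(r)|Y|+\tfrac98|Y|^2.
\]
This is the first inequality. The second one follows from $|Y|\le n/2$.
\end{proof}

So our task is to bound $\beta(r)$ from below.

\section{The Weight Matrix}\label{sec_weight}

The following notation is fixed for the rest of the paper. Let $\rho\ge1$ be the least power of $2$ with $\beta(2\rho)\le4\beta(\rho)$. Then $\beta(2^j)\ge4^jk$ whenever $2^j\le\rho$, so
\begin{align}\label{eq_small}
\beta(r)\ge kr^2/4\qquad\text{for }1\le r\le\rho.
\end{align}
Define the stochastic matrix $P\in\scrA$ by
\[
P_{xy}=\begin{cases}1/\beta(2\rho)&\text{if }\partial(x,y)\le2\rho,\\0&\text{otherwise.}\end{cases}
\]
Let $w<1$ be its largest eigenvalue on $\one^\perp$. Choose an eigenspace $V$ of the scheme on which $P$ has eigenvalue $w$, with dimension $m$ and spherical representation $(u_x)$. Put
\[
\alpha=\sqrt{2-2w}\qquad\text{and}\qquad L=\max\{\rho,\rho/\alpha\}.
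\]

\begin{lemma}\label{lem_lip}
If $\partial(x,y)\le\rho$, then $\|u_x-u_y\|\le4\alpha$. In particular, $\|u_x-u_y\|\le8\alpha$ if $P_{xy}>0$.
\end{lemma}
\begin{proof}
The ball $B_\rho(x)$ makes up at least a quarter of both $B_{2\rho}(x)$ and $B_{2\rho}(y)$. By \eqref{eq_rep}, the averages of $\|u_z-u_x\|^2$ and of $\|u_z-u_y\|^2$ over $z\in B_\rho(x)$ are at most $4\alpha^2$. Now use the triangle inequality.
\end{proof}

Hoffman's bound takes care of all radii beyond $L$. As in \cite{vDH}, the weights come from Chebyshev polynomials.

\begin{lemma}\label{lem_large}
If $r\ge L$ and $\beta(r)\le\frac23n$, then $\beta(r)\gg(r/L)^2\beta(L)$.
\end{lemma}
\begin{proof}
We may assume $r\ge4L$. Put $s=\lfloor(r-L)/(2\rho)\rfloor$, so $s\ge r/(6\rho)$ and $s\alpha\ge r/(6L)$. Let $T_s$ be the Chebyshev polynomial of degree $s$, and put $W=T_s(P+(1-w)I)$. The eigenvalues of $W$ on $\one^\perp$ lie in $[-1,1]$. Since $T_s$ is convex on $[1,\infty)$ and $T_s'(1)=s^2$, the eigenvalue of $\one$ is
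\[
\lambda_0=T_s(1+\alpha^2/2)\ge1+s^2\alpha^2/2\ge s\alpha.
\]
We have $W_{yz}=0$ if $\partial(y,z)>2\rho s$. Hence, Lemma \ref{lem_hoffman} applies to $F=B_L(x)$ and $G=X\setminus B_r(x)$, and gives $s^2\alpha^2\beta(L)\cdot n/3\le n\beta(r)$.
\end{proof}

\section{The Growth of Balls}

It remains to treat the radii $r\le L$. If $\alpha>1/100$, then $L\le100\rho$, and \eqref{eq_small} already shows $\beta(r)\gg kr^2$ for $1\le r\le L$. So in the next two subsections we assume
\[
\alpha\le1/100.
\]
Then $m\ge2$. Indeed, for $m=1$ some edge $xy$ has $u_x=-u_y$, contrary to Lemma \ref{lem_lip}.

\subsection{The Case $m\ge3$}

We first choose a relation which is somewhat longer than the steps of $P$. For $s=12800$ we have $s(1-w)\le1$, so
\[
\sum_y(P^s)_{xy}\|u_y-u_x\|^2=2-2w^s\ge s(1-w)=(80\alpha)^2.
\]
Thus some sequence of $s$ steps of $P$ reaches Euclidean distance at least $80\alpha$ from its start. Stopping at the first such moment, we find a relation $R_g$ whose pairs $(x,y)$ satisfy
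\[
80\alpha\le\ell:=\|u_y-u_x\|\le88\alpha\qquad\text{and}\qquad\partial(x,y)\le K\rho,
\]
where $K=25600$. Define
\begin{align*}
M_x&=\alpha^{-2}\sum_yP_{xy}(u_y-u_x)(u_y-u_x)^T,\\
M'_x&=\ell^{-2}\sum_y(P_g)_{xy}(u_y-u_x)(u_y-u_x)^T.
\end{align*}
Both matrices are positive semidefinite and have trace $1$. The next lemma says that the two kinds of steps cannot all be close to one line.

\begin{lemma}\label{lem_transversal}
We have $\langle M_x,M'_x\rangle\le1-\frac1{400}$ for all $x$.
\end{lemma}
\begin{proof}
For $(x,y)\in R_g$ put $e_{xy}=(u_y-u_x)/\ell$. The number $\gamma=e_{xy}^TM_xe_{xy}$ is a sum over $z$ of terms determined by the relations among $x,y,z$. So it does not depend on $(x,y)\in R_g$, and it equals $\langle M_x,M_x'\rangle$. Suppose that $\gamma>1-\frac1{400}$. We shall construct functions which contradict the maximality of $w$.

Let $a_x$ be a unit eigenvector for the largest eigenvalue of $M_x$. This eigenvalue is at least $\gamma$, so the other ones are less than $\frac1{400}$, and $\langle e_{xy},a_x\rangle^2\ge1-\frac1{200}$. Hence, there are signs $\sigma_x(y)\in\{\pm1\}$ with
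\begin{align}\label{eq_axis}
\|e_{xy}-\sigma_x(y)a_x\|\le\tfrac1{10}\qquad\text{for all }(x,y)\in R_g.
\end{align}
Put $D_{xy}=\sigma_x(y)/k_g$ for $(x,y)\in R_g$, and $D_{xy}=0$ otherwise.

\smallskip\noindent\emph{Claim 1. The vectors $\sum_yD_{xy}u_y$ all have the same non-zero length. Their normalizations $v_x$ satisfy
\[
\langle u_x,v_x\rangle=0,\qquad v_x^TM_xv_x\ge0.98,\qquad\frac1n\sum_xv_xv_x^T=\frac1mI.
\]}

Define $\Sigma\in\scrA$ by $\Sigma_{yy'}=1$ if $\|u_y-u_{y'}\|\le\ell$, and $\Sigma_{yy'}=-1$ otherwise. By \eqref{eq_axis}, $\sigma_x(y)\sigma_x(y')=\Sigma_{yy'}$ for $y,y'\in R_g(x)$. So the squared lengths in question are the diagonal entries of $P_g(\Sigma\circ UU^T)P_g\in\scrA$, and they coincide.

By \eqref{eq_rep}, the average of $e_{xy}$ over $y\in R_g(x)$ has length $\ell/2<\frac9{10}$, so $\sigma_x$ takes both values. As $\sigma_x(y)(D\one)_x=(P_g\Sigma)_{xy}$ does not depend on $y\in R_g(x)$, we obtain $D\one=0$. Therefore, $\ell^{-1}\sum_yD_{xy}u_y$ is orthogonal to $u_x$ and equals $\sum_yD_{xy}e_{xy}$. By \eqref{eq_axis}, it lies within $\frac1{10}$ of $a_x$. So it is non-zero, $\langle v_x,a_x\rangle^2\ge0.99$, and $v_x^TM_xv_x\ge0.99\gamma\ge0.98$.

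Finally, $D^TD=\Sigma\circ P_g^2$ lies in $\scrA$ and acts on $V$ as a scalar. Hence, $U^TD^TDU$ is a multiple of $I$, and so is $\sum_xv_xv_x^T$. Its trace is $n$. This proves Claim 1.

\smallskip\noindent\emph{Claim 2. We have $\sum_yP_{xy}\langle v_x,v_y\rangle^2\ge w^2$ for all $x$.}

Put $\tilde P_{xy}=\sgn\langle a_x,a_y\rangle P_{xy}$. We show $\tilde PD=DP$. Fix $x$ and $z$, and put $b=(u_z-u_x)/\ell$ and $\varepsilon=\sgn\langle b,a_x\rangle$. Recall that a step of $P$ has length at most $8\alpha\le\ell/10$.

If $(x,y')\in R_g$ and $P_{y'z}>0$, then $\|b-\sigma_x(y')a_x\|\le\frac15$, so $\sigma_x(y')=\varepsilon$. This shows $(DP)_{xz}=\varepsilon(P_gP)_{xz}$.

If $P_{xy}>0$ and $(y,z)\in R_g$, then $\|b-\sigma_y(z)a_y\|\le\frac15$. The parallelogram rule provides a $y'$ as above, so also $\|b-\varepsilon a_x\|\le\frac15$. Hence, $\sgn\langle a_x,a_y\rangle\,\sigma_y(z)=\varepsilon$. This shows $(\tilde PD)_{xz}=\varepsilon(PP_g)_{xz}$.

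As $P$ and $P_g$ commute, $\tilde PD=DP$, and therefore $\tilde PDU=wDU$. So $\sum_y\tilde P_{xy}\langle v_x,v_y\rangle=w$, and Claim 2 follows from the Cauchy--Schwarz inequality.

\smallskip
Now consider $\Pi_x=u_xu_x^T+v_xv_x^T$ and $J=\frac1n\sum_{x,y}P_{xy}\langle\Pi_x,\Pi_y\rangle$. We have $\|\Pi_x\|^2=2$, and the average $\frac2mI$ of the $\Pi_x$ has squared norm $\frac4m$. Applying the definition of $w$ to each entry of $\Pi_x$, viewed as a function of $x$, we find
\[
J\le\tfrac4m+w\left(2-\tfrac4m\right)\le2-\tfrac23(1-w).
\]
On the other hand,
\[
\langle\Pi_x,\Pi_y\rangle=\langle u_x,u_y\rangle^2+\langle v_x,v_y\rangle^2+\langle v_x,u_y-u_x\rangle^2+\langle v_y,u_x-u_y\rangle^2.
\]
By \eqref{eq_rep} and Claim 2, each of the first two terms contributes at least $w^2\ge1-2(1-w)$ to $J$. By Claim 1, each of the last two contributes at least $0.98\alpha^2=1.96(1-w)$. So $J\ge2-0.08(1-w)$, a contradiction.
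\end{proof}

To turn Lemma \ref{lem_transversal} into growth we use the planar case of an inequality of Serre. The divergence of a matrix field is taken row by row.

\begin{thm}[{Serre \cite[Sec.~2]{Serre}}]\label{thm_serre}
Let $\Theta$ be a smooth, compactly supported map from $\bbR^2$ to the positive semidefinite symmetric $2\times2$ matrices. Then
\[
\int_{\bbR^2}\det\Theta\le\frac1{4\pi}\left(\int_{\bbR^2}\|\dv\Theta\|\right)^2.
\]
\end{thm}

The following lemma is a discrete relative of the Michael--Simon inequality for surfaces. The idea of proving such an inequality by projecting onto a plane appears in work of De Philippis and Pigati \cite{DPP}.

\begin{lemma}\label{lem_rec}
If $4(K+1)\rho\le r\le\rho/\alpha$, then $\beta(r/4)\,\beta(\rho)\ll\left(\beta(r)\rho/r\right)^2$.
\end{lemma}
\begin{proof}
Put $Q=P+(\alpha/\ell)^2P_g$, $b_{xy}=(u_y-u_x)/\alpha$, and $H_x=M_x+M_x'$. The row sums of $Q$ are at most $2$. If $Q_{xy}>0$, then $\|b_{xy}\|\le88$ and $\partial(x,y)\le K\rho$. By \eqref{eq_rep},
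\begin{align}\label{eq_balance}
\sum_yQ_{xy}b_{xy}=-\alpha u_x\qquad\text{and}\qquad\sum_yQ_{xy}b_{xy}b_{xy}^T=H_x.
\end{align}
We have $\tr H_x=2$, and $\|H_x\|^2\le4-\frac1{200}$ by Lemma \ref{lem_transversal}. Write $\|b\wedge b'\|^2=\|b\|^2\|b'\|^2-\langle b,b'\rangle^2$. Then, for all $x$ and $x'$,
\begin{align}\label{eq_wedge}
\sum_{y,y'}Q_{xy}Q_{x'y'}\|b_{xy}\wedge b_{x'y'}\|^2=4-\langle H_x,H_{x'}\rangle\ge\tfrac1{200}.
\end{align}

Fix a vertex $o$. Put $\psi(x)=\max\{0,1-\partial(o,x)/r\}$ and $c_{xy}=Q_{xy}\min\{\psi(x),\psi(y)\}$. The vector $F_x=\sum_yc_{xy}b_{xy}$ vanishes outside $B_r(o)$. By \eqref{eq_balance} and $\alpha\le\rho/r$,
\[
\|F_x\|\le\alpha+176K\rho/r\ll\rho/r.
\]

Fix once and for all a smooth, compactly supported probability density $\varphi$ on $\bbR^2$ which is positive on the disc of radius $600$ about the origin. Let $\Xi$ be a $2\times m$ matrix with independent standard Gaussian entries, and put $p_x=\Xi u_x/\alpha$. Define
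\[
\Theta(\xi)=\sum_{x,y}c_{xy}\,(\Xi b_{xy})(\Xi b_{xy})^T\int_0^1\varphi(\xi-p_x-\tau\,\Xi b_{xy})\,d\tau.
\]
We estimate the expectations of both sides of Theorem \ref{thm_serre}. Since $\Xi b_{xy}=p_y-p_x$ and $c_{xy}=c_{yx}$,
\[
\dv\Theta(\xi)=\sum_{x,y}c_{xy}\bigl(\varphi(\xi-p_x)-\varphi(\xi-p_y)\bigr)\Xi b_{xy}=2\sum_x\varphi(\xi-p_x)\,\Xi F_x.
\]
As $\mathbb E\|\Xi F_x\|^2=2\|F_x\|^2$, it follows that
\[
\mathbb E\left(\int\|\dv\Theta\|\right)^2\ll\left(\beta(r)\rho/r\right)^2.
\]

For the other side put $\Phi(\zeta)=\int\varphi(\xi)\varphi(\xi+\zeta)\,d\xi$. By the Cauchy--Binet formula,
\[
\int\det\Theta=\frac12\sum_{x,y,x',y'}c_{xy}c_{x'y'}\det(\Xi b_{xy},\Xi b_{x'y'})^2\int_0^1\!\!\int_0^1\Phi(\Xi h)\,d\tau\,d\tau',
\]
where $h=b_{x'x}+\tau b_{xy}-\tau'b_{x'y'}$. All terms are non-negative. We keep those with $x\in B_{r/4}(o)$, $x'\in B_\rho(x)$, and $Q_{xy}Q_{x'y'}>0$. Their four vertices lie in $B_{r/2}(o)$, so $c_{xy}c_{x'y'}\ge\frac14Q_{xy}Q_{x'y'}$. Moreover, $\|h\|\le180$ by Lemma \ref{lem_lip}.

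For such a term choose orthonormal vectors $e_1,e_2,e_3$ such that $b_{xy}$ and $b_{x'y'}$ lie in the span of the first two, and $h$ lies in the span of all three. Then
\[
\det(\Xi b_{xy},\Xi b_{x'y'})^2=\|b_{xy}\wedge b_{x'y'}\|^2\det(\Xi e_1,\Xi e_2)^2.
\]
The $\Xi e_i$ are independent standard Gaussian vectors. So with a fixed positive probability they all have length at most $1$ and $|\det(\Xi e_1,\Xi e_2)|\ge\frac12$. In this event $\|\Xi h\|\le540$, and hence $\Phi(\Xi h)\gg1$. Now \eqref{eq_wedge} yields $\mathbb E\int\det\Theta\gg\beta(r/4)\beta(\rho)$, and Theorem \ref{thm_serre} completes the proof.
\end{proof}

\begin{prop}\label{prop_three}
If $m\ge3$, then $\beta(r)\gg kr^2$ for $1\le r\le L$.
\end{prop}
\begin{proof}
By \eqref{eq_small}, it suffices to show that $\nu(r)=\beta(r)\rho^2/(\beta(\rho)r^2)$ satisfies $\nu(r)\gg1$ for $\rho\le r\le L$. For $r\le4(K+1)\rho$ we have $\nu(r)\ge(4K+4)^{-2}$. For larger $r$, Lemma \ref{lem_rec} gives $\nu(r)^2\ge c\,\nu(r/4)$ with an absolute constant $c>0$. By induction, $\nu(r)\ge\min\{c,(4K+4)^{-2}\}$.
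\end{proof}

\subsection{The Case $m=2$}\label{sec_two}

We call the case $m=2$, $\alpha\le1/100$ the \emph{circular case}. Regard the $u_x$ as complex numbers. There are angles $\theta_j\in[0,\pi]$ with $u_y=e^{\pm\mathrm i\theta_j}u_x$ for $y\in R_j(x)$. If $0<\theta_j<\pi$, then each sign occurs for exactly half of $R_j(x)$ by \eqref{eq_rep}. So the set of all $u_x$ is invariant under every rotation which maps one of its points to another, and it is a regular $N$-gon. Let $X_0,\ldots,X_{N-1}$ be the preimages of its corners in cyclic order. Each of them has size $f=\sum_{\theta_j=0}k_j$.

Let $t\ge1$ be the largest cyclic distance between adjacent blocks. A step along an edge changes the index of the block by an integer in $[-t,t]$, which we call its \emph{shift}. The shift of a walk is the sum of the shifts of its steps. At each vertex the shifts $a$ and $-a$ are equally frequent, and their frequency does not depend on the vertex. In particular, the edges between $X_j$ and $X_{j+t}$ form a non-empty regular bipartite graph. We fix a perfect matching in each of these graphs.

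By Lemma \ref{lem_lip}, vertices at distance at most $\rho$ lie in blocks at cyclic distance at most $\alpha N\le N/100$. Following a walk in which every step has shift $t$, we obtain successively $jt\le\alpha N$ for $j=1,\ldots,\rho$. Hence,
\begin{align}\label{eq_N}
100\le L=\rho/\alpha\le N/t.
\end{align}
So $\Gamma$ is an $(f,t)$-ring. For $x\in X_j$ put $\Omega(x)=X_{j-2t}\cup\ldots\cup X_{j+2t}$.

\begin{lemma}\label{lem_slab}
In the circular case, $\Omega(x)$ induces a connected subgraph.
\end{lemma}
\begin{proof}
The shifts of the closed walks at $x$ form a group $qN\bbZ$. Here $q\ge1$, because a walk with constant shift $t$ eventually repeats a vertex. Suppose that $q\ge2$. Put $u'_y=e^{2\pi\mathrm ia/(qN)}$, where $a$ is the shift of any walk from $x$ to $y$. If $R_j$ consists of edges of shift $\pm t$, then $u'$ is an eigenvector of $P_j$ with eigenvalue $\cos(2\pi t/(qN))\ne1$. So $u'$ is orthogonal to $\one$. A path of length at most $2\rho$ has a shift $a$ with $|a|\le N/50$, and then $\cos(2\pi a/(qN))>\cos(2\pi a/N)$ unless $a=0$. Thus the Rayleigh quotient of $P$ at $u'$ exceeds the one at $u$, which is $w$. This is impossible, so $q=1$.

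Let $y\in\Omega(x)$. As $q=1$, there is a walk $x=x_0,x_1,\ldots,y$ with shift in $[-2t,2t]$. Let $h_j$ be the shift of its first $j$ steps, and choose the walk such that $\sum_j\max\{0,|h_j|-2t\}$ is minimal. We claim that this sum is zero, so that the walk stays in $\Omega(x)$.

Otherwise, by symmetry, there are indices $a$ and $b\ge a+2$ with $t<h_a,h_b\le2t$ and $h_j>2t$ for $a<j<b$. Walk from $x_a$ to a vertex $x_a^*$ by two steps of shift $-t$. Given $x_j^*$, the parallelogram rule for $x_{j+1},x_j,x_j^*$ yields a neighbour $x_{j+1}^*$ of $x_j^*$ such that $(x_{j+1},x_{j+1}^*)$ and $(x_j,x_j^*)$ lie in the same relation. Then $x_{j+1}^*$ again lies $2t$ blocks behind $x_{j+1}$, as a vertex $2t$ blocks ahead cannot be adjacent to $x_j^*$. In the end $x_b^*$ and $x_b$ have a common neighbour, necessarily in the block halfway between them.

Replace the segment from $x_a$ to $x_b$ by the detour through $x_a^*,\ldots,x_b^*$. The values $h_j$ with $a<j<b$ drop by $2t$, and the four additional values lie in $[-t,t]$. This contradicts minimality.
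\end{proof}

\begin{prop}\label{prop_two}
In the circular case, $\beta(r)\gg r\min\{kr,ft\}$ for $1\le r\le L$.
\end{prop}
\begin{proof}
Put $h=\lfloor(r-1)/10\rfloor$, so $h+1\ge r/11$. For every $x$, at least $\min\{(h+1)k,ft\}$ vertices of $B_{3h+1}(x)$ lie within $3t$ blocks of $x$. This is clear if $\Omega(x)\subseteq B_{3h}(x)$. Otherwise, by Lemma \ref{lem_slab}, $\Omega(x)$ contains vertices at distances $0,3,\ldots,3h$ from $x$, and their neighbourhoods are disjoint.

Apply this to the vertices at positions $0,7,\ldots,7h$ of a walk with constant shift $t$. The resulting $h+1$ sets lie in a ball of radius $10h+1\le r$. They are disjoint, since $7(h+1)t\le N$ by \eqref{eq_N}.
\end{proof}

\subsection{All Radii}

Combining the remark on $\alpha>1/100$, Propositions \ref{prop_three} and \ref{prop_two}, and Lemma \ref{lem_large}, we arrive at the following result.

\begin{thm}\label{thm_growth}
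Let $r\ge1$ and $\beta(r)\le\frac23n$. In the circular case, $\beta(r)\gg r\min\{kr,ft\}$. In all other cases, $\beta(r)\gg kr^2$.
\end{thm}

\section{Small Disconnecting Sets}

To obtain the exact inequality $2ft\le|S|$ we need one more lemma on the circular case. Given a separation, call an index $a$ \emph{mixed} if $X_{a-t}\cup\ldots\cup X_{a+t}$ meets both $Y$ and $Z$.

\begin{lemma}\label{lem_mixed}
In the circular case, the blocks with a mixed index contain at most $1400\,ft|S|/k$ vertices in total.
\end{lemma}
\begin{proof}
Let $a$ be mixed, put $X'=X_{a-3t}\cup\ldots\cup X_{a+3t}$, and let $s=|S\cap X'|$. A vertex lies in $X'$ for $6t+1\le7t$ indices $a$, so it suffices to prove $s>k/200$. Suppose that $s\le k/200$.

The fixed matchings split $X'$ into $ft$ paths, each of which has exactly one vertex in any $t$ consecutive blocks of $X'$. At most $s$ paths meet $S$, and each of the others lies in $Y$ or in $Z$. The statement is symmetric in $Y$ and $Z$, so we may assume that the number $p$ of paths in $Y$ is at most $ft/2$. As $a$ is mixed, some vertex of $Y$ has its neighbourhood in $2t+1$ consecutive blocks of $X'$. This neighbourhood avoids $Z$, so $3(p+s)\ge k$. Hence, $p\ge k/4$ and $s\le p/50$.

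Let $Y_0$ consist of the $p$ vertices of $X_a\cup\ldots\cup X_{a+t-1}$ on the paths in $Y$. For $x\in Y_0$ we have $\Omega(x)\subseteq X'$, and at most $5(p+s)\le5.1p$ vertices of $\Omega(x)$ lie outside $Z$.

Put $r=\lceil48p/k\rceil\le52p/k$, and let $\Omega_r(x)$ be the ball of radius $r$ about $x$ in the subgraph induced on $\Omega(x)$. It is a union of sets $R_i(x)$, with indices independent of $x$. The subgraph is connected by Lemma \ref{lem_slab}. Its minimum degree is at least $k/2$, because opposite shifts are equally frequent. So either $\Omega_r(x)=\Omega(x)$, or we can take the disjoint neighbourhoods of every third vertex on a shortest path of length $r$ from $x$. This gives
\[
|\Omega_r(x)|\ge\min\{4ft,\,rk/6\}\ge8p.
\]
Thus at least a third of $\Omega_r(x)$ lies in $Z$ for every $x\in Y_0$, and one of the indices $i$ satisfies $\chi_{Y_0}^TP_i\chi_Z\ge p/3$. Apply Lemma \ref{lem_paths} to a path of length at most $r$ inside $\Omega(x)$, with $S_0=S\cap X'$. We obtain $p/3\le rs$, so $s\ge k/156$, a contradiction.
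\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $|Y|>C|S|^2/k$, where $C$ is sufficiently large. We have $|Y|+|S|>k$, so $|Y|<8|S|$ would imply $k|Y|<72|S|^2$. Hence, $r=|Y|/(8|S|)\ge1$.

By Corollary \ref{cor_slow}, $\beta(r)\ll r|S|$, and Theorem \ref{thm_growth} applies. The estimate $\beta(r)\gg kr^2$ would give $k|Y|\ll|S|^2$, which is false for large $C$. So we are in the circular case, and $ft\ll|S|$.

By Lemma \ref{lem_mixed}, the blocks with a mixed index now contain $O(|S|^2/k)$ vertices, which is less than $|Y|$ for large $C$. So there are indices $a<b<a+N$, neither of them mixed, such that $X_a$ meets $Y$ and $X_b$ meets $Z$. The blocks within distance $t$ of $X_a$ avoid $Z$, and those within distance $t$ of $X_b$ avoid $Y$. In particular, $b-a$ and $a+N-b$ both exceed $t$.

The fixed matchings split $X_{a+1}\cup\ldots\cup X_b$ into $ft$ paths. Each of them starts outside $Z$ and ends outside $Y$, so it meets $S$. In the same way $X_{b+1}\cup\ldots\cup X_{a+N}$ contains at least $ft$ vertices of $S$. This shows $2ft\le|S|$. The last assertion of (b) follows from Lemma \ref{lem_mixed}.
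\end{proof}

A scheme is \emph{primitive} if every $R_i$ with $i\ne0$ defines a connected graph.

\begin{cor}\label{cor_prim}
Let $\Gamma$ be a graph of valency $k\ge1$ of a primitive symmetric scheme on $n$ points which is not the distance scheme of a polygon.
\begin{enumerate}[(a)]
\item Every separation satisfies $|S|\gg\sqrt{k\min\{|Y|,|Z|\}}$.
\item The diameter of $\Gamma$ is $O(\sqrt{n/k})$.
\item The tree-width $\tau$ of $\Gamma$ satisfies $\tau\gg\sqrt{kn}$.
\end{enumerate}
\end{cor}
\begin{proof}
In the circular case primitivity forces $f=1$. Then the relations are the distance relations of the $N$-gon, by the first paragraph of Section \ref{sec_two}. So this case does not occur, and (a) follows from the proof of Theorem \ref{thm_main}.

By Theorem \ref{thm_growth}, $\beta(r)>\frac23n$ for some $r\ll\sqrt{n/k}$. Any two balls of this radius meet, which proves (b).

A graph of tree-width $\tau$ has a partition $(Y,S,Z)$ with $|S|\le\tau+1$, with $|Y|,|Z|\le\frac23n$, and without edges between $Y$ and $Z$. Either $|S|\ge n/6$, or $|Y|,|Z|\ge n/6$ and (a) applies. This proves (c).
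\end{proof}

\begin{Example}\label{ex_torus}
Let $p\ge11$ be a prime and $X=\mathbb F_p^2$. Classify pairs by the orbit of their difference under the eight signed permutations of the coordinates. This group contains $-I$ and acts irreducibly, so we obtain a primitive symmetric scheme.

Let $1\le h\le r\le p/8$ be integers. Join two distinct points if their difference lies in $[-h,h]^2$, so that $k=4h(h+1)$. Put $Y=[-r,r]^2$ and $S=[-r-h,r+h]^2\setminus Y$, and let $Z$ be the rest. Then $|Y|\le|Z|$ and
\[
|S|=4h(2r+1)+4h^2\le3\sqrt{k|Y|}.
\]
So Theorem \ref{thm_main}(a) is sharp up to the constant, for arbitrarily large $k$ and $|Y|/k$. The diameter of this graph has order $p/h$. Its tree-width is $O(ph)$, as one sees by deleting $h$ consecutive rows and sweeping through the others. So all parts of Corollary \ref{cor_prim} have the right order of magnitude.
\end{Example}

\section{Summary}

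The table collects the lower bounds for a separation $(Y,S,Z)$ with $|Y|\le|Z|$. Here $m$ and $\alpha$ are the parameters from Section \ref{sec_weight}, and $c>0$ is an absolute constant.

\begin{footnotesize}
\begin{center}
\begin{tabular}{llll}\toprule
Case & Lower Bound on $|S|$ & Examples of This Order & Reference\\\midrule
$m\ge3$ or $\alpha>\frac1{100}$ & $c\sqrt{k|Y|}$ & squares in a torus & Cor. \ref{cor_slow}, Th. \ref{thm_growth}\\
$m=2$, $\alpha\le\frac1{100}$ & $\min\{c\sqrt{k|Y|},\,2ft\}$ & arcs of a long ring & Th. \ref{thm_main}\\
primitive, not a polygon & $c\sqrt{k|Y|}$ & Example \ref{ex_torus} & Cor. \ref{cor_prim}\\\bottomrule
\end{tabular}
\end{center}
\end{footnotesize}

\end{document}
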